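# Parabolic normalizers, classifying spaces, and cohomological dimension.

Claude

*Autonomous unpublished manuscript*

**Contents.**

1. Introduction.
2. Notation and statement of main theorem.
3. The classifying category.
4. The largest dimension of $\Gamma_\Omega$.
5. Computing the dimension of $\Gamma_\Omega$.
6. Examples.

## 1. Introduction.

The main theorem below gives a classifying space for the non-reflection part $\Gamma_\Omega$ of the normalizer of any parabolic subgroup $W_J$, finite or not, of a Coxeter group $W$. It also finds the largest dimension that $\Gamma_\Omega$ can have for a given $J$, and determines when the actual dimension can be computed from the Coxeter diagram $\Pi$ of $W$.

The normalizer is an iterated split extension $W_J.W_\Omega.\Gamma_\Omega$, where $W_\Omega$ is a Coxeter group. Howlett [H] found this for finite $W$, and Brink and Howlett [B-H] gave a presentation in general. Brink [Br] proved that $\Gamma_\Omega$ is free when $J=A_1$. For finite $W_J$, Borcherds [B, theorem 2.7] constructed a classifying category for $\Gamma_\Omega$. It depends on a group $R$ of automorphisms of $J$, which specifies the reflections to be put into $W_\Omega$. In [B, example 2.8] he suggested that his theorem should extend to infinite $W_J$, and that subdiagrams with at most $j$ extra nodes should determine the homotopy groups of the category below degree $j$. We prove both statements.

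The best previous bounds on the dimension are Allcock's [A]. He gave one bound for $R=1$, which is valid for every $R$, and a better one for $R=Aut(J)$. He also remarked that the estimate on spherical diagrams behind the first bound is sharp. We give a bound $d(J,R)$ for every $R$, equal to his in these two cases, and show that it is always attained by the cohomological dimension of the group itself.

What one would most like is the exact dimension for each $\Pi$. Bestvina [Be] found the virtual cohomological dimension of $W$ in terms of $\Pi$, and Brink's theorem does the same for $\Gamma_\Omega$ when $J=A_1$. We show that no such formula exists in general. When $R=Aut(J)$, the virtual cohomological dimension of $\Gamma_\Omega$ is a computable function of $\Pi$ *if and only if* $d(J,R)\le 2$. So it is computable for every connected $J$ and for $A_1^2$, but not for $A_1^3$ or $A_2A_1$. This is the principal new result. It also shows that the cohomological dimension of the fundamental group of a compact nonpositively curved cube complex cannot be computed. For smaller $R$ our results leave computability open when $d(J,Aut(J))\le2<d(J,R)$.

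Section 2 states the theorem, and sections 3, 4 and 5 prove it. Section 3 uses the labeled subdiagrams of [B], the dual complex of [A], and the usual length argument for contractibility of the Davis complex. The intersection of the Tits cone with the fixed space of $W_J$ has been studied by Iyama and Wemyss; see [G-H-L-Y], and see [D-G] for related cones. Section 4 refines the case analysis of [A]. Section 5 starts from the idea behind Mihailova's subgroup [M] of a product of free groups, and its complexes are built in the manner of the state complexes of [A-G].

## 2. Notation and statement of main theorem.

Let $(W,\Pi)$ be a Coxeter system of any rank. We identify $\Pi$ with the simple roots, a basis of the reflection representation $V$, and write $\Phi$ and $\Phi^+$ for the roots and positive roots. For $S\subseteq\Pi$ we have the subgroup $W_S$ and its roots $\Phi_S$. If $W_S$ is finite we call $S$ **spherical** and write $\sigma_S$ for the longest element.

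Suppose $K\subseteq S$, and let $S_0$ be the union of the components of $S$ not contained in $K$. The following conditions are equivalent, by [D, proposition 4.2] (see [D-G, section 1] for infinite rank):

- $W_K$ has finite index in $W_S$;
- $\Phi_S-\Phi_K$ is finite;
- $S_0$ is spherical.

When they hold we say that $S$ is **spherical over** $K$.

Fix a subgroup $\Gamma_\Pi$ of $Aut(\Pi)$, an arbitrary subset $J$ of $\Pi$, a subgroup $\Gamma_J$ of $Aut(J)$, and a normal subgroup $R$ of $\Gamma_J$. Let $N$ be the group of elements of $W.\Gamma_\Pi$ that preserve the set of roots $J$ and act on it by an element of $\Gamma_J$. There is a natural map $g\mapsto\bar g$ from $N$ to $\Gamma_J\times\Gamma_\Pi$.

If $g$ normalizes $W_J$, then exactly one element of $gW_J$, the shortest, preserves $J$. So the normalizer of $W_J$ maps to $Aut(J)$. The inverse image $N_{W.\Gamma_\Pi}(W_J;\Gamma_J)$ of $\Gamma_J$ is the split extension $W_J.N$.

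Let $C_S\subseteq V^*$ be the set of linear forms that vanish on $S$ and are positive on $\Pi-S$. Let $E$ be the space of forms vanishing on $J$, and put
$$U_J=\{x\in E\mid x(\alpha)>0\text{ for all but finitely many }\alpha\in\Phi^+-\Phi_J\}.$$
An **$R$-reflection** is an element of $W\cap N$ that acts on $J$ by an element of $R$ and on $E$ as a reflection. Its **mirror** is its fixed space in $E$. We define:

- $W_\Omega$, the group generated by the $R$-reflections;
- $C_\Omega$, the set of points of $U_J$ lying strictly on the same side of every mirror as $C_J$;
- $\Gamma_\Omega$, the stabilizer of $C_\Omega$ in $N$;
- $\Gamma^0$, the kernel of $\Gamma_\Omega\to\Gamma_J\times\Gamma_\Pi$.

If $\Pi$ is finite then $\Gamma^0$ has finite index in $\Gamma_\Omega$.

Let $\kappa:J\to\Pi$ be an isometry of diagrams with image $K$. Suppose that $s\notin K$ and that $K\cup s$ is spherical over $K$. Let $S_0$ be the component of $s$ in $K\cup s$, and put $\nu(K,s)=\sigma_{S_0}\sigma_{S_0-s}$. Then $\nu(K,s)\kappa$ is an isometry from $J$ into $K\cup s$, and we call it **adjacent** to $\kappa$. This relation is symmetric.

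If $S$ is spherical over $K$, let $[\kappa]$ be the class of $\kappa$ under the equivalence relation generated by adjacency within $S$. The **rank** of the pair $(S,[\kappa])$ is $|S-K|$. The pair is **$R$-reflective** if some $\kappa'\in[\kappa]$ is adjacent within $S$ to $\kappa'r$ for some $r\in R$.

Let $P$ be the set of pairs that are not $R$-reflective, ordered by inclusion of both entries. The element $(\delta,\gamma)$ of $\Gamma_J\times\Gamma_\Pi$ acts on $P$ by $S\mapsto\gamma S$ and $\kappa\mapsto\gamma\kappa\delta^{-1}$.

For a group $G$ acting on a poset $P'$, write $P'/\!/G$ for the category whose objects are the elements of $P'$ and whose morphisms $p\to q$ are the $g\in G$ with $gp\le q$. Put $Q=P/\!/(\Gamma_J\times\Gamma_\Pi)$, and let $Q^j$ be the full subcategory of objects of rank at most $j$. For spherical $J$, the category $Q_4$ of [B] is a skeleton of $Q$. A **classifying category** for a group is a category whose realization is a classifying space for that group.

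Finally, for each component $J_i$ of $J$ let $R_i$ be the group of elements of $R$ that act trivially outside $J_i$. Define $d(J,R)=\sum_i d_i$ by the following table.

| $J_i$ | $d_i$ |
|---|---|
| $A_1$, $D_5$ | 1 |
| $A_m$, $m$ even | 2 |
| $A_m$, $m\ge3$ odd | 2 if $R_i=1$, otherwise 1 |
| $D_4$ | 2, 1, 0 if $R_i\subseteq S_3$ contains 0, 1, 3 transpositions respectively |
| $D_m$ ($m\ge6$), $E_6$, $I_2(5)$ | 1 if $R_i=1$, otherwise 0 |
| any other diagram, spherical or not | 0 |

**Theorem 2.1.** *With this notation the following statements hold.*

1. *The group $W_\Omega$ is a Coxeter group, and $N_{W.\Gamma_\Pi}(W_J;\Gamma_J)$ is an iterated split extension $W_J.W_\Omega.\Gamma_\Omega$. The components of $Q$ and $P$ containing $(J,[id_J])$ are classifying categories for $\Gamma_\Omega$ and $\Gamma^0$ respectively.*

2. *For any base point, $\pi_i(Q^j)\to\pi_i(Q)$ is bijective for $i<j$ and surjective for $i=j$.*

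3. *The group $\Gamma^0$ has a classifying space of dimension at most $d(J,R)$. For every $J$, $\Gamma_J$ and $R$ there is a diagram $\Pi\supseteq J$ for which $\Gamma^0$ has cohomological dimension exactly $d(J,R)$.*

4. *Fix a diagram $J$ with finitely many nodes, fix $\Gamma_J$ and $R$, and take $\Gamma_\Pi=1$. If $d(J,R)\le2$, there is an algorithm that computes the virtual cohomological dimension of $\Gamma_\Omega$ from a finite diagram $\Pi\supseteq J$. If $d(J,Aut(J))\ge3$ there is no such algorithm, even for diagrams with $W_\Omega=1$. In particular, when $R=Aut(J)$ an algorithm exists if and only if $d(J,R)\le2$.*

## 3. The classifying category.

In this section we prove parts 1 and 2. We construct a contractible complex $X$ on which $\Gamma_\Omega$ acts, and identify a component of $Q$ with its homotopy quotient.

We use the standard properties of the Tits cone [Bo, V.4.6], which hold in any rank. The Tits cone consists of the forms that are negative on only finitely many positive roots, and it is partitioned into the **facets** $wC_S$. A facet is determined by the signs of the roots on it. It determines $S$, and each of its points has stabilizer $wW_Sw^{-1}$. Only finitely many roots have opposite signs on two given facets. The **faces** of $wC_T$ are the facets $wC_S$ with $S\supseteq T$. We write $F'\le F$ if $F$ is a face of $F'$.

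The set $U_J$ is convex. It consists of the points of the Tits cone in $E$ at which only finitely many roots outside $\Phi_J$ vanish, so it is an $N$-invariant union of facets. From now on "facet" means a facet in $U_J$, and a **wall** is a hyperplane $\alpha^\perp\cap E$ with $\alpha\in\Phi-\Phi_J$. The **rank** of a facet is the codimension of its span in $E$. A **chamber** is a facet lying on no wall, and a **panel** is a facet of rank 1. We say that the chambers $c\le F$ are **around** $F$.

**Lemma 3.1.** *Each chamber $c$ is $w_cC_K$ for a unique $w_c\in W$ with $w_cK=J$, and every $w$ with $w^{-1}J\subseteq\Pi$ arises in this way. The faces of $c$ in $U_J$ are the $w_cC_S$ with $S$ spherical over $K$, and such a face has rank $|S-K|$. For any facet $F$, the facets $F'\le F$ correspond to the faces of the finite arrangement of walls through $F$. They form the face poset of a convex polytope whose dimension is the rank of $F$.*

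Proof. The set $wC_K$ is a chamber exactly when $w\Phi_K=\Phi_J$. The shortest element of $wW_K$ is the only one taking $\Phi_K^+$ to positive roots, so it is the only one taking $K$ to $J$. The description of the faces follows from the definitions.

Let $F=wC_S$. Restriction to the span of $wS$ identifies the facets of the Tits cone having $F$ as a face with the facets of the Tits cone of $wW_Sw^{-1}$. A form on this span that vanishes on $J$ is nonzero on only finitely many roots of $w\Phi_S$, so it lies in the latter cone. These forms make up a space whose dimension is the rank of $F$, and the walls through $F$ give a finite essential arrangement in it. The required polytope is the dual zonotope. This gives lemma 3.1.

The **label** of a chamber $c$ is the isometry $\kappa_c=w_c^{-1}|_J$ from $J$ to $\Pi$.

**Lemma 3.2.** *(a) If $g\in N$ then $\kappa_{gc}=\bar g\kappa_c$. Conversely, if $\kappa_{c'}=(\delta,\gamma)\kappa_c$ then there is exactly one $g\in N$ with $\bar g=(\delta,\gamma)$ and $gc=c'$. The group $W\cap N$ acts freely on the chambers.*

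*(b) The other chamber around the panel $w_cC_{K\cup s}$ of $c$ has label $\nu(K,s)\kappa_c$.*

Proof. If $\bar g=(\delta,\gamma)$ then $w_{gc}=gw_c\gamma^{-1}$ by uniqueness in lemma 3.1. This implies (a), the required element being $w_{c'}\gamma w_c^{-1}$. For (b), the element $w_c\nu(K,s)^{-1}$ differs from $w_c$, lies in $w_cW_{K\cup s}$, and takes a subset of $K\cup s$ to $J$. So it is $w_{c'}$ for the other chamber $c'$. This gives lemma 3.2.

Put $c_0=C_J$, and let $\ell(c)$ be the number of walls separating $c$ from $c_0$.

**Lemma 3.3.** *Let $c=w_cC_K$, and let $D$ be the set of $s\in\Pi-K$ such that $w_cs$ is negative on $c_0$. Then $F_c=w_cC_{K\cup D}$ lies in $U_J$, and $D$ is nonempty unless $c=c_0$. A face $F$ of $c$ satisfies $F\le F_c$ if and only if every wall through $F$ separates $c$ from $c_0$.*

Proof. The roots $w_cK$ vanish on $c_0$. Hence each root in $w_c(\Phi^+_{K\cup D}-\Phi_K)$ is positive on $c$ and negative on $c_0$. There are only finitely many such roots, so $K\cup D$ is spherical over $K$. If $s\notin K\cup D$ then $w_cs$ is positive on both chambers. The remaining statements follow from these two observations. This gives lemma 3.3.

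Crossing the panel $w_cC_{K\cup s}$ with $s\in D$ lowers $\ell$ by 1. So any two chambers are joined by a **gallery**, that is, a sequence of chambers in which consecutive ones share a panel.

**Lemma 3.4.** *Every mirror is a wall and contains a panel. The panel between $c$ and $c'$ lies on a mirror if and only if $\kappa_{c'}=\kappa_cr$ for some $r\in R$. In that case $w_{c'}w_c^{-1}$ is the only $R$-reflection with this mirror.*

Proof. Let $g$ be an $R$-reflection. It has order 2 because $W\cap N$ acts freely on chambers. For $x\in c_0$, the point $x+gx$ of $U_J$ is fixed by $g$ and so lies on a wall. That wall separates $c_0$ from $gc_0$. Thus the convex set $(1+g)c_0$ is covered by finitely many walls, and therefore lies in one of them. Since $c_0$ spans $E$, this set spans the mirror. So the mirror is a wall, and a gallery from $c_0$ to $gc_0$ crosses it at a panel.

If the panel between $c$ and $c'$ lies on the mirror of $g$, then $gc=c'$. Hence $g=w_{c'}w_c^{-1}$, and the labels are related as stated.

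Conversely, if $\kappa_{c'}=\kappa_cr$ then $w_{c'}w_c^{-1}$ acts on $J$ as $r^{-1}$. It fixes the panel pointwise and exchanges $c$ and $c'$, so it is an $R$-reflection. This gives lemma 3.4.

**Lemma 3.5.** *The group $W_\Omega$ is a Coxeter group, and $N$ is a split extension $W_\Omega.\Gamma_\Omega$.*

Proof. As $R$ is normal in $\Gamma_J$, the group $N$ permutes the $R$-reflections, and hence the regions into which the mirrors cut $U_J$. Let $\Omega$ be the set of $R$-reflections whose mirror contains a panel of a chamber in $C_\Omega$. Induction along galleries shows that $\Omega$ generates $W_\Omega$ and that $W_\Omega$ is transitive on regions.

For $s\in\Omega$, let $P_s$ be the set of $w\in W_\Omega$ such that $wC_\Omega$ and $C_\Omega$ are on the same side of the mirror of $s$. Then $1\in P_s$ and $P_s\cap sP_s=\emptyset$. The only mirror separating $wC_\Omega$ from $ws'C_\Omega$ is that of $ws'w^{-1}$. So if $w\in P_s$ and $ws'\notin P_s$, then $sw=ws'$.

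By [Bo, IV.1.7, proposition 6], these three properties imply that $(W_\Omega,\Omega)$ is a Coxeter system and that $P_s$ consists of the $w$ for which $sw$ is longer than $w$. Hence $W_\Omega$ is simply transitive on regions. This gives lemma 3.5.

Let $\mathcal F$ be the poset of facets contained in $C_\Omega$, and let $X$ be its realization. By lemma 3.1, $X$ is a regular cell complex with one polytope of dimension $k$ for each facet of rank $k$ in $\mathcal F$. Its vertices are the chambers in $C_\Omega$.

**Lemma 3.6.** *The complex $X$ is contractible.*

Proof. Let $X_n$ be the union of the cells whose vertices all have $\ell\le n$, so that $X_0$ is a point. On the vertices of a cell $F$, the function $\ell$ has a unique maximum, at the chamber separated from $c_0$ by all walls through $F$. By lemma 3.3, the cells with maximum at $c$ are those with $c\le F\le F_c$. If $c\subseteq C_\Omega$ then no mirror separates $c$ from $c_0$, so $F_c$ lies on no mirror and belongs to $\mathcal F$.

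Therefore $X_n$ is obtained from $X_{n-1}$ by attaching, for each vertex $c$ with $\ell(c)=n$, the polytope $F_c$ along the union of its faces not containing $c$. For $n>0$ this polytope has positive dimension, so it deformation retracts onto that union. This gives lemma 3.6.

For a facet $F=wC_S$, put $\tau(F)=(S,\{\kappa_c\mid c\le F\})$.

**Lemma 3.7.** *The second entry of $\tau(F)$ is an equivalence class $[\kappa]$. The pair $\tau(F)$ is $R$-reflective if and only if $F$ lies on a mirror. If $F$ lies on no mirror, then distinct chambers around $F$ have distinct labels.*

Proof. The chambers around $F$ are connected to one another through panels $\le F$, and every wall through $F$ contains such a panel. So the first two statements follow from lemmas 3.2 and 3.4.

Suppose that distinct chambers $c,c'$ around $F$ have the same label, with image $K$. Then $w_c^{-1}w_{c'}$ is a nontrivial element of $W_S$ fixing each root of $K$. Write $W_S=W_{S_0}\times W_{S-S_0}$ as in section 2. The second coordinate of our element fixes all the simple roots $S-S_0$, so it is trivial.

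In the finite reflection group $W_{S_0}$, the pointwise stabilizer of any set of vectors is generated by reflections. So some root of $S_0$ is orthogonal to $K$. Its reflection, conjugated by $w_c$, is an $R$-reflection whose mirror contains $F$. This gives lemma 3.7.

**Lemma 3.8.** *The map $\tau$ induces equivalences from $\mathcal F/\!/\Gamma_\Omega$ and $\mathcal F/\!/\Gamma^0$ to the components of $Q$ and $P$ containing $(J,[id_J])$. The group $\Gamma^0$ acts freely on $X$.*

Proof. The map $\tau:\mathcal F\to P$ preserves order and rank, and $\tau(gF)=\bar g\tau(F)$.

Suppose that $F,F'\in\mathcal F$ and $(\delta,\gamma)\tau(F)\le\tau(F')$. Choose a chamber $c\le F$. By lemma 3.7, exactly one chamber $c'\le F'$ has label $(\delta,\gamma)\kappa_c$. By lemma 3.2, exactly one $g\in N$ over $(\delta,\gamma)$ takes $c$ to $c'$. It lies in $\Gamma_\Omega$ because both chambers are in $C_\Omega$. It satisfies $gF\le F'$ because these are faces of $c'$ whose subdiagrams are nested.

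Any element over $(\delta,\gamma)$ with $gF\le F'$ must take $c$ to $c'$. So both functors are fully faithful. Taking $F=F'$ and $(\delta,\gamma)=1$ shows that $\Gamma^0$ acts freely.

If $(S,[\kappa])\in P$ is comparable with $\tau(F)$, then some chamber $c\le F$ has its label in $[\kappa]$. The face $w_cC_S$ of $c$ maps to $(S,[\kappa])$, and it lies in $\mathcal F$ by lemma 3.7. As $\mathcal F$ is connected, $\tau(\mathcal F)$ is a component of $P$. The objects of $Q$ isomorphic to its elements then form a component of $Q$. This gives lemma 3.8.

We can now prove parts 1 and 2. For a group $G$ acting on a poset $P'$, the realization of $P'/\!/G$ is naturally homotopy equivalent to $EG\times_G|P'|$, by [T, theorem 1.2]. So part 1 follows from lemmas 3.5, 3.6 and 3.8.

On the component of $(J,[id_J])$, the inclusion $Q^j\subseteq Q$ becomes
$$E\Gamma_\Omega\times_{\Gamma_\Omega}X^{(j)}\longrightarrow E\Gamma_\Omega\times_{\Gamma_\Omega}X,$$
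where $X^{(j)}$ is the $j$-skeleton. This is a map of bundles over $B\Gamma_\Omega$ that is $j$-connected on fibers, so it is $j$-connected. Every other component of $Q$ contains an object $(\kappa(J),[\kappa])$ of rank 0, and the same argument applies with $J$ replaced by $\kappa(J)$. Part 2 follows.

## 4. The largest dimension of $\Gamma_\Omega$.

By part 1, the first statement of part 3 follows from the next lemma.

**Lemma 4.1.** *Every element $(S,[\kappa])$ of $P$ has rank at most $d(J,R)$.*

Proof. We identify $J$ with $\kappa(J)$. By lemma 3.7 the group $W_S$ contains no $R$-reflection. In particular, no root of $S$ is orthogonal to $J$. Components of $S$ contained in $J$ contribute nothing to the rank, and the others can be treated one at a time. So we may assume that $S$ is connected and spherical.

Suppose the rank is 1, with $S=J\cup s$. We are done if $J$ has a component of type $A$ or $D_5$. Otherwise $J\subset S$ belongs to one of two lists.

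- The pairs $\emptyset\subset A_1$, $B_m\subset B_{m+1}$, $B_3\subset F_4$, $H_3\subset H_4$, $D_6\subset E_7$ and $E_7\subset E_8$. Here $\nu(J,s)$ fixes $J$ pointwise, so it is an $R$-reflection. These cases do not occur.
- The pairs $D_m\subset D_{m+1}$, $E_6\subset E_7$, $D_7\subset E_8$ and $I_2(5)\subset H_3$. Here $\nu(J,s)$ acts on $J$ as an involution. This involution is not in $R$, so the table gives $d_i\ge1$.

Now suppose the rank is at least 2. For classical $S$ we use the usual coordinates. The diagram $J$ divides them into $k$ blocks of size at least 2 carrying components of type $A$, some unused coordinates, and possibly a block of type $B$ or $D$. Each of the $k$ blocks has $d_i\ge1$.

For $S=A_n$ or $D_n$ at most one coordinate is unused, and for $S=B_n$ none is, as otherwise there is a root orthogonal to $J$. So the rank is at most $k$, except when $S=D_n$ and one coordinate is unused. In that case the rank is $k+1$ and $k\ge1$. If one of the $k$ blocks had $d_i=1$, it would have even size, and the reversal of its diagram would be in $R$. Reversing and negating its coordinates would then be an $R$-reflection in $W_S$. So each of these blocks has $d_i=2$, and $k+1\le 2k\le d(J,R)$.

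In $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, the roots orthogonal to a given root form a system of type $A_5$, $D_6$, $E_7$, $B_3$ or $C_3$, $A_1^2$, $H_3$ respectively. Compare subdiagrams with these, or use the tables in [H]. One finds that the only subdiagrams that omit at least two nodes and have no orthogonal root are
$$D_4,\ A_2A_1^2\subset E_6;\qquad A_4A_1,\ A_2^2A_1,\ A_2A_1^3\subset E_7;\qquad D_4A_2,\ A_3^2,\ A_4A_1^2,\ A_2^2A_1^2\subset E_8.$$
(Dihedral $S$ gives none.) All of these omit exactly two nodes. All but the first have $d(J,R)\ge2$ for every $R$.

For $D_4\subset E_6$, the subgroup of $W_S$ preserving $J$ is $S_3$. It acts faithfully on $J$, and as a reflection group on the plane orthogonal to $J$. So $R_i$ contains no transposition and $d_i=2$. This gives lemma 4.1.

**Lemma 4.2.** *For every $J$, $\Gamma_J$ and $R$ there is a diagram $\Pi\supseteq J$ such that $W_\Omega=1$ and $\Gamma^0$ contains a free abelian group of rank $d(J,R)$.*

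Proof. We take $\Pi$ to be a disjoint union of diagrams $\Pi_i\supseteq J_i$. By lemma 3.4, an $R$-reflection would give an $R_i$-reflection for some $\Pi_i$, so we can treat each component separately. If $d_i=0$ we take $\Pi_i=J_i$.

If $J_i=I_2(5)$ and $d_i=1$, we add two nodes, each making an $H_3$ with $J_i$, and join them by an edge labeled $\infty$. Each chamber then has two panels, neither on a mirror, and there are no facets of rank 2. So $X$ is a line and $\Gamma^0=\mathbf Z$.

In the other cases we choose a diagram $S\supset J_i$ with $d_i$ extra nodes, such that $W_S$ contains no $R_i$-reflection. (For $R=1$ these diagrams are listed in [A].)

- For $d_i=1$ we use $A_m\subset A_{m+1}$, $D_5\subset E_6$, $E_6\subset E_7$, or $D_m\subset D_{m+1}$ with $m\ne5$. In the first two, $\nu(J_i,s)$ does not preserve $J_i$. In the last two it acts as an involution outside $R_i$; for $D_4$ we choose the embedding so that this holds.
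- For $d_i=2$ we use $D_4\subset E_6$, described above, or $A_m\subset D_{m+2}$ with $A_m$ carried by the first $m+1$ coordinates. In the latter, the only nontrivial element preserving $J_i$ reverses $J_i$ and has eigenvalues $-1$ and $(-1)^{m+1}$ on the orthogonal plane. It is a reflection only when $m$ is odd, and then $R_i=1$.

Let $\Pi_i$ be the affine extension of $S$. The linear part of an $R_i$-reflection would be an $R_i$-reflection in $W_S$, so there are none. The translations by vectors of the root lattice orthogonal to $J_i$ fix each root of $J_i$, and they form a group $\mathbf Z^{d_i}$. This gives lemma 4.2, and completes the proof of part 3.

## 5. Computing the dimension of $\Gamma_\Omega$.

In this section we prove part 4. The diagram $\Pi$ is finite and $\Gamma_\Pi=1$, so the virtual cohomological dimension of $\Gamma_\Omega$ is the cohomological dimension of $\Gamma^0$.

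**Lemma 5.1.** *If $d(J,R)\le2$, this dimension can be computed from $\Pi$.*

Proof. We can write down the finite poset $P$, and hence a finite presentation of $\Gamma^0$. This group is a subgroup of the finitely generated linear group $W$, so it is residually finite. Therefore the presentation yields a solution to its word problem, and in particular we can decide whether it is trivial.

Groves and Wilton [G-W, section 4] give an algorithm that decides whether a group is free, given a finite presentation and a solution to the word problem. By Stallings' theorem [S], a finitely generated group has cohomological dimension at most 1 exactly when it is free. The only remaining value is 2. This gives lemma 5.1.

For the negative statement we use the Adian–Rabin theorem [R], that no algorithm decides whether a finite presentation $G=\langle a_1,\dots,a_n\mid r_1,\dots,r_m\rangle$ defines the trivial group. We convert the presentation into a system of linear equations, then a network, then a family of tori, and finally a Coxeter diagram. Each step is effective.

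Put $M=\mathbf Q/\mathbf Z$. Let $H$ be the free group on $a_1,\dots,a_n$, and put $a_0=1$.

**Lemma 5.2.** *One can construct a finite system of equations in finitely many functions $\phi_x:H\times H\to M$ that has a nonzero solution if and only if $G\ne1$. Each equation has the form*
$$\sum_{x\in I}\phi_x(g,h)=\sum_{x\in I'}\phi_x(ga_p,ha_q)\quad\text{for all }g,h\in H,\tag{1}$$
*where $I$ and $I'$ are sets of unknowns and $0\le p,q\le n$.*

Proof. A 1-cochain on the product of two Cayley trees of $H$ is given by $2n$ functions on $H\times H$. We require it to be a cocycle. We also require it to sum to zero along the path from $(g,h)$ through $(ga_p,h)$ to $(ga_p,ha_p)$, and along the path from $(g,h)$ to $(gr_j,h)$.

The solutions are the coboundaries of the functions $\psi(g,h)$ that depend only on the image of $gh^{-1}$ in $G$. So there is a nonzero solution exactly when $G\ne1$.

Each term of these equations is a translate $\pm\phi(ga,hb)$ of an unknown. We introduce a new unknown for each term, defined one letter at a time by equations $\phi'(g,h)=\phi''(ga_p,ha_q)$. For an inverse letter, we exchange the roles of the old and new unknowns. The new unknowns are determined by the old ones, and all the equations now have the form (1). This gives lemma 5.2.

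A **network** consists of two finite connected simple graphs $\Delta,\Delta'$ and a set $\mathcal E$ of vertices of $\Delta\times\Delta'$. The vertices of each graph are colored black and white, each edge has one end of each color, and white vertices have valence at least 2. The set $\mathcal E$ contains no white-white vertex.

A **solution** is an $M$-valued function $u$ on the vertices of the universal cover $\tilde\Delta\times\tilde\Delta'$ that vanishes except over $\mathcal E$, and satisfies
$$u(y)+\sum_{y'\text{ joined to }y}u(y')=0\tag{2}$$
at every black-black vertex $y$. If $y$ lies over $\mathcal E$, then (2) merely determines $u(y)$.

**Lemma 5.3.** *One can construct a network whose solutions form a group isomorphic to the solutions of the system of lemma 5.2.*

Proof. The graph $\Delta$ has black vertices $+$ and $-$, and white vertices $v_0,\dots,v_n$ joined to both. For each unknown $x$ it also has black vertices $x^+,x^0,\dots,x^n$, called columns. Each column $i$ is joined to its own white vertex $\hat\imath$. This vertex is joined to $+$ if $i=x^+$, and to $-$ otherwise. Put $q(x^+)=0$ and $q(x^q)=q$.

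The graph $\Delta'$ has black vertices $+$ and $-$, and white vertices $v'_0,\dots,v'_n$ joined to both. It has two more white vertices $z_+$ and $z_-$, joined to $+$ and $-$ respectively. Its remaining vertices are black and are called rows. Each row $\rho$ is joined to one of $z_\pm$, and comes with a set of columns $I_\rho$ and an index $p(\rho)$. The rows are as follows.

- For each $x$ and $q$ there is a row at $z_-$ with $I_\rho=\{x^+,x^q\}$ and $p(\rho)=0$.
- For each equation (1) there is a row at $z_+$ with $I_\rho=\{x^+\mid x\in I\}\cup\{x^q\mid x\in I'\}$ and $p(\rho)=p$.

The set $\mathcal E$ consists of the following vertices.

- For each column $i$, the vertices $(i,z_+)$, $(i,v'_{q(i)})$ and $(i,z_-)$.
- For each row $\rho$, the vertex $(v_{p(\rho)},\rho)$, the vertices $(\hat\imath,\rho)$ with $i\in I_\rho$, and the vertices $(i,\rho)$ with $i\notin I_\rho$.

Write the vertices of $\tilde\Delta$ as $(v,g)$ with $g\in H$, in such a way that $(v_p,g)$ is joined to $(+,g)$ and $(-,ga_p)$ and all other edges preserve $g$. Do the same for $\tilde\Delta'$. Put $\phi_i(g,h)=u(i,g;z_-,h)$.

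The equations (2) over $(i,-)$ and $(i,+)$ determine the other values in column $i$, and give $u(i,g;z_+,h)=\phi_i(g,ha_{q(i)})$. For a row $\rho$, write $\phi_i^\rho(g,h)$ for the value of $u$ at $(i,g;z_\pm,h)$, where $z_\pm$ is the neighbor of $\rho$. For $i\in I_\rho$, the equation over $(i,\rho)$ gives $u(\hat\imath,g;\rho,h)=-\phi^\rho_i(g,h)$.

The equations over $(+,\rho)$ and $(-,\rho)$ then give two expressions for $u(v_{p(\rho)},g;\rho,h)$. They are consistent exactly when
$$\sum_{i\in I_\rho\text{ attached to }+}\phi_i^\rho(g,h)=\sum_{i\in I_\rho\text{ attached to }-}\phi_i^\rho(ga_{p(\rho)},h).$$
The equations over $(\pm,\pm)$ are vacuous. So the rows at $z_-$ say that $\phi_{x^+}=\phi_{x^q}$ for all $q$, and the rows at $z_+$ then give the equations (1). This gives lemma 5.3.

A **family of tori** consists of two finite connected simple graphs $\Theta,\Theta'$ and a nonempty finite family of products $\Sigma_k\times\Sigma'_k$ of oriented embedded circles $\Sigma_k\subseteq\Theta$, $\Sigma_k'\subseteq\Theta'$. Let $T,T'$ be the universal covers of the graphs. A **plane** of index $k$ is a component of the inverse image of $\Sigma_k\times\Sigma'_k$ in $T\times T'$.

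Each square lies in finitely many planes. So a function $f$ from planes to $M$ defines an infinite cellular 2-chain on $T\times T'$. We call $f$ a **relation** if this chain is zero.

**Lemma 5.4.** *From a network with $\mathcal E\ne\emptyset$ one can construct a family of tori that has a nonzero relation if and only if the network has a nonzero solution.*

Proof. Form $\Theta_0$ from $\Delta$ by attaching an oriented loop at each black vertex. We assign a closed path to each vertex of $\Delta$. For a black vertex it is the loop. For a white vertex $v$ with neighbors $b_1,\dots,b_t$, the path goes to $b_1$, round its loop and back to $v$, then does the same for $b_2$, and so on.

These paths are cyclically reduced. Their lifts to the universal cover $T$ are oriented lines, whose **type** is the vertex of $\Delta$ they come from. Define $\Theta_0'$ and the lines in $T'$ in the same way. Our planes will be the products $\lambda\times\lambda'$ of lines whose pair of types is in $\mathcal E$.

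To obtain them from embedded circles, let $\Theta$ be the cover of $\Theta_0$ with group $(\mathbf Z/2)^{\{\text{black vertices}\}}$ in which each loop changes its own coordinate. Each of our paths, traversed twice, lifts to embedded circles, because the partial sums of $b_1,\dots,b_t,b_1,\dots,b_t$ are distinct until the path closes. Define $\Theta'$ likewise, and subdivide to make the graphs simple. The tori are all the products of these circles whose pair of types is in $\mathcal E$.

We now compare relations with solutions, working in the unsubdivided trees. Extend $f$ by zero to all other products of lines. The edges of $T$ are of two kinds.

- An edge over $\Delta$, with white end $v$, lies on exactly two lines. Both are of white type, and they traverse it in opposite directions. These pairs link all the lines through $v$ in a cycle.
- An edge over a loop, starting at $b$, lies on the line of black type through $b$, and on one line through each white neighbor of $b$. It lies on no others, and all these lines traverse it positively.

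There are no white-white planes. So a square whose sides are both of the first kind imposes no condition. The squares with one side of each kind say that $f(\lambda\times\lambda')$ is unchanged when a line of white type is replaced by another through the same white vertex.

When these conditions hold, we can define $u(v,v')=f(\lambda\times\lambda')$, where $\lambda$ and $\lambda'$ pass through $v$ and $v'$ and have the same types as these vertices. The squares with both sides of the second kind then give exactly the equations (2).

The inverse image of $\Delta\times\Delta'$ in $T\times T'$ is a disjoint union of copies of $\tilde\Delta\times\tilde\Delta'$, and it contains every vertex. So a nonzero relation gives a nonzero solution on one of these copies.

Conversely, collapsing the loops gives a surjection $T\to\tilde\Delta$. It sends all the vertices on a line that have the line's own type to a single vertex. The same holds for $T'$. So a nonzero solution defines a nonzero function $f$ on planes, which is a relation by the same calculation. This gives lemma 5.4.

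Given a family of tori, take two copies $\Theta\times\Theta'\times\{\pm1\}$ of $\Theta\times\Theta'$. For each $k$, join them by
$$Y_k=\Sigma_k\times\Sigma'_k\times I_k,$$
where $I_k$ is a copy of $[-1,1]$. Call the resulting 3-dimensional complex $Y$.

**Lemma 5.5.** *Suppose $d(J,Aut(J))\ge3$. From a family of tori one can construct a finite diagram $\Pi\supseteq J$ with no $R$-reflections for any $R$, and with the following property. There is a cellular map from $X$ onto a subdivision of $Y$ which is a covering, except that it may be branched along finitely many circles in the interiors of the 3-manifolds $Y_k$.*

Proof. By the table, one of the following holds.

- (i) $J$ has three components $J_1,J_2,J_3$, each of type $A$ or $D_5$.
- (ii) $J$ has a component $J_1=A_m$ with $m$ even, and another component $J_2$ of type $A$ or $D_5$.

We first deal with a single component $J_i$. Let $L$ be a finite flag complex whose vertices are marked "left" or "right". We assume that $L$ is a graph in which every edge has both marks. If $J_i=A_m$ with $m$ even, we also allow any flag complex of dimension 2 in which every triangle has both marks.

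The **core** of $A_m$ is $A_{m-1}$, and the core of $D_5$ is $D_4$. Form a diagram from the core and the vertices of $L$ as follows.

- Join the left vertices by simple edges to one end of the core, and the right vertices to another end. For $A_2$ the two ends coincide, and for $A_1$ the core is empty.
- Give two vertices of $L$ the label $\infty$ if they are not adjacent in $L$.
- Give adjacent vertices of $L$ the label 2, or the label 3 if $J_i=A_1$.

The core together with a nonempty set of vertices of $L$ is spherical exactly when these vertices span a simplex. A vertex gives $J_i$. An edge with both marks gives $A_{m+1}$ or $E_6$. An edge with one mark gives $D_{m+1}$ with $m+1$ odd, where $D_3=A_3$. A triangle gives $D_{m+2}$.

For every edge, minus the longest element of the corresponding diagram exchanges the two vertices of the edge. So adjacency replaces one vertex of an edge by the other.

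In case (i), let $L_1,L_2$ be the barycentric subdivisions of $\Theta,\Theta'$. Let $L_3$ be the union of the intervals $I_k$, each subdivided at its midpoint and all sharing the ends $\pm1$. These graphs are bipartite. Give the label $\infty$ to the midpoint of $I_k$ paired with any vertex of $L_1$ outside $\Sigma_k$, or with any vertex of $L_2$ outside $\Sigma'_k$.

In case (ii), let $L_1$ be the barycentric subdivision of the square complex $(\Theta\times\{\pm1\})\cup\bigcup_k(\Sigma_k\times I_k)$. Mark the centers of the squares left and all other vertices right. Let $L_2$ be as before. Give the label $\infty$ to any vertex in the interior of $\Sigma_k\times I_k$ paired with any vertex of $L_2$ outside $\Sigma_k'$.

In both cases, all other pairs of nodes from different pieces get the label 2. We add the remaining components of $J$ as components of $\Pi$.

The products $\prod\theta_i$ of simplices $\theta_i$ of $L_i$ that involve no label $\infty$ form a subdivision of $Y$, after reordering the factors in case (ii). A vertex of this subdivision, together with the cores and the remaining components, gives a copy $K$ of $J$. We identify $J$ with one such copy. The subdiagrams spherical over $K$ correspond to the cells containing the vertex, and adjacency moves the vertex along an edge. In particular, adjacent isometries never have the same image. By lemma 3.4 there are no $R$-reflections.

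Map each cell $wC_S$ of $X$ to the cell of $Y$ corresponding to $S$. By lemma 3.1, the cells containing a given cell of $X$ correspond bijectively to the cells containing its image.

A cell of $X$ over $\prod\theta_i$ is a product of polytopes, one for each $\theta_i$. For a vertex or an edge, this polytope maps isomorphically onto $\theta_i$. For a triangle it is a hexagon, because the roots of $D_{m+2}$ cut out three lines in the plane orthogonal to $A_m$. The hexagon covers the triangle twice, branched at the center. So the map is a covering except along the products of centers of triangles with the circles $\Sigma'_k$. This gives lemma 5.5.

**Lemma 5.6.** *For this diagram, $\Gamma^0$ has cohomological dimension 3 if the family of tori has a nonzero relation, and at most 2 otherwise.*

Proof. The group $\Gamma^0$ acts freely and cocompactly on the contractible 3-complex $X$. By [Bw, VIII.6.7 and VIII.7.5], it has cohomological dimension 3 exactly when $H^3_c(X;\mathbf Z)\ne0$. The group $Hom(H^3_c(X;\mathbf Z),M)$ is the group of possibly infinite cellular 3-cycles on $X$ with coefficients in $M$. Since $M=\mathbf Q/\mathbf Z$, it is zero only if $H^3_c(X;\mathbf Z)$ is zero.

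The inverse image of $Y_k$ in $X$ is an oriented 3-manifold with boundary. Call its components **pieces** of index $k$. Each piece maps onto $Y_k$. Call the components of the inverse image of $\Theta\times\Theta'\times\{\pm1\}$ **sheets**. Each sheet is an unbranched cover of $\Theta\times\Theta'$, so its universal cover is $T\times T'$. There, each plane of index $k$ maps to the boundary of a unique piece of index $k$.

A 3-chain has zero boundary at the 2-cells outside the sheets exactly when its coefficient is constant on each piece. It then defines a function on planes for each sheet, and it is a cycle exactly when all these functions are relations. Every piece meets a sheet, so a nonzero cycle gives a nonzero relation.

Conversely, let $f$ be a nonzero relation. As $X$ is simply connected, the composite $X\to Y\to\Theta\times\Theta'$ lifts to a map $X\to T\times T'$. On each sheet this lift is a covering map, and hence a homeomorphism. It takes each piece of index $k$ into a plane of index $k$. Give each piece the value of $f$ on that plane. The function on planes defined by each sheet is then $f$, so we obtain a nonzero cycle. This gives lemma 5.6.

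Now suppose $d(J,Aut(J))\ge3$. Lemmas 5.2 to 5.6 convert a finite presentation of $G$ into a finite diagram $\Pi\supseteq J$ with $W_\Omega=1$, such that $\Gamma^0$ has cohomological dimension 3 if and only if $G\ne1$. By the Adian–Rabin theorem, this dimension cannot be computed. Together with lemma 5.1, this establishes part 4 and completes the proof of theorem 2.1.

## 6. Examples.

**Example 6.1.** Take $J=A_1^3$ in lemma 5.5. All the labels of $\Pi$ are 2, 3 or $\infty$, and $X$ is the universal cover of $Y$. The centralizer of the three commuting reflections of $J$ is $W_J\times\pi_1(Y)$. The group $\pi_1(Y)$ retracts onto $\pi_1(\Theta)\times\pi_1(\Theta')$, so its cohomological dimension is 2 if $G=1$ and 3 otherwise.

The complex $Y$ is a subcomplex of a product of three graphs, cut out by conditions on pairs of vertices. So its links are flag complexes and it is nonpositively curved. Hence no algorithm decides whether the fundamental group of a compact nonpositively curved 3-dimensional cube complex has cohomological dimension 2 or 3.

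**Example 6.2.** In the last example, add to $\Pi$ a component $\tilde A_2$ containing a fourth node of $J$. This multiplies $\Gamma_\Omega$ by $\mathbf Z$, so its cohomological dimension becomes 3 or 4. In this range it equals the least dimension of a classifying space [Bw, VIII.7.1]. So for $J=A_1^4$, no algorithm can replace $Q$ by a classifying space of the least possible dimension.

**Example 6.3.** Take $J=D_4$, with $R=\Gamma_J$ of order 2. This choice is used in [B, example 5.7] for the lattice $I_{1,21}$. The bound from [A] that applies to this $R$ is 2, while $d(J,R)=1$. So $\Gamma^0$ is free for every $\Pi$.

**Example 6.4.** Take $J=\tilde A_1A_1$, so that $W_J$ is infinite. Adjacency never moves the component $\tilde A_1$, and $d(J,R)=1$. Form the graph whose vertices are the nodes of $\Pi$ orthogonal to $\tilde A_1$ and whose edges are the edges with odd label between them. The component of $P$ in theorem 2.1 is the barycentric subdivision of the component of this graph containing $A_1$. So $\Gamma^0$ is the fundamental group of that component, just as in Brink's theorem.

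## References.

[A-G] A. Abrams, R. Ghrist, State complexes for metamorphic robots. Internat. J. Robotics Research 23 (2004), 811–826.

[A] D. Allcock, Normalizers of parabolic subgroups of Coxeter groups. Algebr. Geom. Topol. 12 (2012), 1137–1143.

[Be] M. Bestvina, The virtual cohomological dimension of Coxeter groups. Geometric group theory, Vol. 1, London Math. Soc. Lecture Note Ser. 181 (1993), 19–23.

[B] R. E. Borcherds, Coxeter groups, Lorentzian lattices, and K3 surfaces. Internat. Math. Res. Notices 1998, no. 19, 1011–1031.

[Bo] N. Bourbaki, Groupes et algèbres de Lie, chapitres IV–VI. Hermann, Paris, 1968.

[Br] B. Brink, On centralizers of reflections in Coxeter groups. Bull. London Math. Soc. 28 (1996), 465–470.

[B-H] B. Brink, R. B. Howlett, Normalizers of parabolic subgroups in Coxeter groups. Invent. Math. 136 (1999), 323–351.

[Bw] K. S. Brown, Cohomology of groups. Graduate Texts in Mathematics 87, Springer, 1982.

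[D] V. V. Deodhar, On the root system of a Coxeter group. Comm. Algebra 10 (1982), 611–630.

[D-G] M. Dyer, H. Gimenez, Root systems, Tits cones and imaginary cones of Brink-Howlett groupoids. arXiv:2606.12937.

[G-H-L-Y] O. Garnier, E. Heng, A. Licata, O. Yacobi, Normalisers of parabolic subgroups of Artin–Tits groups and Tits cone intersections. arXiv:2509.21915.

[G-W] D. Groves, H. Wilton, Enumerating limit groups. Groups Geom. Dyn. 3 (2009), 389–399.

[H] R. B. Howlett, Normalizers of parabolic subgroups of reflection groups. J. London Math. Soc. (2) 21 (1980), 62–80.

[M] K. A. Mihailova, The occurrence problem for direct products of groups. Dokl. Akad. Nauk SSSR 119 (1958), 1103–1105.

[R] M. O. Rabin, Recursive unsolvability of group theoretic problems. Ann. of Math. 67 (1958), 172–194.

[S] J. R. Stallings, On torsion-free groups with infinitely many ends. Ann. of Math. 88 (1968), 312–334.

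[T] R. W. Thomason, Homotopy colimits in the category of small categories. Math. Proc. Cambridge Philos. Soc. 85 (1979), 91–109.
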